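\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\rmin}{\rho_{\min}}

\title{Hypergraphs with the Largest Possible Number of\\ Extremal Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the number of extremal constructions of a hypergraph Tur\'an problem can grow. A finite family of $r$-graphs has at most $2^{n^{r-c}}$ extremal constructions on $n$ vertices, for some $c>0$, and at most $2^{O(n^{r-1})}$ of them can be pairwise at edit-distance $\Omega(n^r)$. For every $r\ge3$ both bounds are best possible, simultaneously and for a single forbidden $r$-graph. The second bound is also attained with the same Tur\'an numbers as in a theorem of Hou, Li, Liu, Mubayi and Zhang, in particular by triple systems of density $2/9$.

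The main tool is a product construction that enforces a list of local rules on a vertex-colored hypergraph exactly, by forbidding one uncolored hypergraph.
\end{abstract}

\section{Introduction}
\subsection{Tur\'an number and stability}

We identify an $r$-uniform hypergraph ($r$-graph) $\cH$ with its edge set, and write $v(\cH)$ for its number of vertices. For a family $\cF$ of nonempty $r$-graphs, $\ex(n,\cF)$ is the largest size of an $\cF$-free $r$-graph on $n$ vertices, and $\pi(\cF)=\lim\ex(n,\cF)/\binom nr$. The $\cF$-free $r$-graphs of that size are the \emph{extremal constructions}. The \emph{edit-distance} of two $n$-vertex $r$-graphs is the least number of edge additions and deletions that makes them isomorphic.

For graphs, all extremal constructions are within edit-distance $o(n^2)$ of each other~\cite{Si}. Hypergraphs behave differently, as is already suggested by Kostochka's many constructions for Tur\'an's tetrahedron problem~\cite{Ko}. Following~\cite{Mu,LM}, the \emph{stability number} $\xi(\cF)$ is the least $s$ for which one can name $s$ hypergraphs of each order $n$ so that every $\cF$-free $r$-graph with $(1-o(1))\ex(n,\cF)$ edges is within edit-distance $o(n^r)$ of one of them. It is infinite if no such $s$ exists. We study two finer parameters.

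\begin{definition}
Let $\nu(n,\cF)$ be the number of nonisomorphic extremal constructions on $n$ vertices. Let $\nu_\delta(n,\cF)$ be the largest number of them whose pairwise edit-distances exceed $\delta n^r$.
\end{definition}

Liu and Mubayi~\cite{LM} found a finite family with stability number $2$, and Liu, Mubayi and Reiher~\cite{LMR} obtained every finite value. Hou, Li, Liu, Mubayi and Zhang~\cite{HLLMZ} then constructed, for each $t\ge3$, a finite family $\cF_t$ of $3$-graphs with $\xi(\cF_t)=\infty$. For $t\mid n$ it satisfies $\ex(n,\cF_t)=\frac{(t-1)(t-2)}{6t^2}n^3$ and $\nu(n,\cF_t)\ge n/2t$. For $t\ge4$ they also described the $\cF_t$-free $3$-graphs of large minimum degree.

Their theorem has been extended in several directions. Liu and Pikhurko~\cite{LP} gave a finite family of $3$-graphs with $\xi=\infty$ and $\nu\ge2^{\Omega(n)}$. Balogh, Clemen and Luo~\cite{BCL} gave a single $3$-graph of positive Tur\'an density with $\nu\ge2^{\Omega(n^2\log n)}$ for infinitely many $n$, but with $\xi=1$. Li and Liu~\cite{LL1} found a single $3$-graph with $\xi=\infty$, and in~\cite{LL2} they showed that structural questions of this kind are undecidable. Their results concern asymptotically extremal hypergraphs.

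Our first result keeps the Tur\'an numbers of~\cite{HLLMZ} and replaces $n/2t$ constructions by $2^{\Omega(n^2)}$ that are pairwise far apart. Let $T_r(n,t)$ be the balanced complete $t$-partite $r$-graph on $n$ vertices, and let $\pi_t=\prod_{i=1}^{r-1}(1-i/t)$ be its limiting density. The \emph{link} of a vertex set $S$ in $\cH$ is $\{e\setminus S\colon S\subset e\in\cH\}$. A \emph{transversal} of disjoint sets consists of one vertex from each.

\begin{definition}\label{def:crossed}
An $r$-graph is $t$-crossed if it has a vertex partition $V_1\cup\dots\cup V_t$ such that
\begin{enumerate}[label=(\roman*)]
\item every edge meets each part at most once, or consists of a transversal of $V_1,\dots,V_{r-2}$ and a pair inside $V_{r-1}$ or inside $V_r$, and
\item the link of every transversal of $V_1,\dots,V_{r-2}$ is a $K_{t-r+3}$-free graph.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:far}
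For all integers $t\ge r\ge3$ there are a finite family $\cF$ of $r$-graphs and constants $c,\epsilon>0$ such that the following hold for all large $n$.
\begin{enumerate}[label=(\alph*)]
\item $\ex(n,\cF)=|T_r(n,t)|$.
\item $\nu_c(n,\cF)\ge2^{cn^{r-1}}$.
\item $\xi(\cF)=\infty$.
\item Every $n$-vertex $\cF$-free $r$-graph of minimum degree at least $(\pi_t-\epsilon)\frac{n^{r-1}}{(r-1)!}$ is $t$-crossed.
\end{enumerate}
If $t$ is large in terms of $r$, then $\cF$ can be taken to consist of a single $r$-graph.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item For a suitable finite family, (a) holds for every $n$. Part (d) includes the case $r=t=3$ of density $2/9$, which the corresponding statement in~\cite{HLLMZ} excludes.
\item In our constructions each transversal of $V_1,\dots,V_{r-2}$ chooses its own bisection of $V_{r-1}\cup V_r$. The crossed blowups of~\cite{HLLMZ} and the cut templates of~\cite{LL1} use this idea with boundedly many bisections. The new point is to allow all bisections at once.
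\end{itemize}

\subsection{The number of extremal constructions}

Constructions that need not be far apart can be much more numerous.

\begin{theorem}\label{thm:many}
For every $r\ge3$ and $\eta>0$ there are a single $r$-graph $F$ with $\pi(F)>0$ and a constant $c>0$ such that, for all large $n$,
\[
\nu(n,F)\ge2^{n^{r-\eta}}\qquad\text{and}\qquad\nu_c(n,F)\ge2^{cn^{r-1}}.
\]
\end{theorem}

The next theorem shows that neither exponent can be improved.

\begin{theorem}\label{thm:upper}
For every finite family $\cF$ of $r$-graphs there are $C,c>0$ such that, for all large $n$ and all $\delta\in(0,1/2]$,
\[
\nu(n,\cF)\le2^{n^{r-c}}\qquad\text{and}\qquad\nu_\delta(n,\cF)\le2^{\delta^{-C}n^{r-1}}.
\]
\end{theorem}

Section~\ref{sec:pre} collects notation and tools, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. The product construction is in Section~\ref{sec:single}. We apply it to Theorem~\ref{thm:far} in Section~\ref{sec:far} and to Theorem~\ref{thm:many} in Section~\ref{sec:many}.

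\section{Preliminaries}\label{sec:pre}

For vertices $v_1,\dots,v_j$ of an $n$-vertex $r$-graph $\cH$, let $\rho_\cH(v_1,\dots,v_j)$ be the probability that they form an edge together with $r-j$ independent uniformly random vertices. Thus $\rho_\cH(v)$ is $(r-1)!/n^{r-1}$ times the degree of $v$. Put $\rmin(\cH)=\min_v\rho_\cH(v)$ and $\rho(\cH)=r!|\cH|/n^r$. An $r$-graph is \emph{$j$-partite} if its vertices can be split into at most $j$ parts, each meeting every edge at most once. We write $e_j$ for the $j$th elementary symmetric polynomial.

\begin{theorem}[Erd\H os~\cite{Er}]\label{thm:erdos}
Fix $j,s\in\mathbb N$ and $\beta>0$. For large $n$, every subset of $[n]^j$ of size at least $\beta n^j$ contains a product of $j$ sets of size $s$.
\end{theorem}

In particular, if $F$ has a homomorphism to $G$, then an $F$-free $r$-graph on $n$ vertices contains $o(n^{v(G)})$ copies of $G$. We use the general removal lemma in the following form.

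\begin{theorem}[R\"odl--Schacht~\cite{RS}]\label{thm:removal}
Let $\mathfrak H$ be a class of $r$-graphs that is closed under subgraphs and contains all edgeless $r$-graphs. For every $\epsilon>0$ there are $M_0$ and $\beta>0$ such that the following holds for $M\ge M_0$ and large $n$. If an $n$-vertex $r$-graph cannot be brought into $\mathfrak H$ by deleting at most $\epsilon n^r$ edges, then at least $\beta\binom nM$ of its $M$-sets induce an $r$-graph outside $\mathfrak H$.
\end{theorem}

The next two lemmas are standard.

\begin{lemma}\label{lem:sample}
Let $\beta>0$, let $s$ be large in terms of $\beta$ and $r$, and let $v(\cH)$ be large in terms of $s$. Fix a vertex $v$ and choose an $s$-set $S\ni v$ uniformly at random. With probability at least $1-\beta$ we have $\rmin(\cH[S])\ge\rmin(\cH)-\beta$.
\end{lemma}
\begin{proof}
Sample the other $s-1$ vertices independently; repetitions have negligible probability. Conditioned on one member $u$ of $S$, the quantity $\rho_{\cH[S]}(u)$ has mean $\rho_\cH(u)\pm O(1/s)$, and each other sample affects it by $O(1/s)$. Apply Azuma's inequality and a union bound.
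\end{proof}

\begin{lemma}\label{lem:delete}
Let $g\colon\mathbb N\to\mathbb Z_{\ge0}$ satisfy $g(n)-g(n-1)\ge(\pi-o(1))n^{r-1}/(r-1)!$, and let $\epsilon>0$. Suppose that every large $\cF$-free $\cH$ with $\rmin(\cH)\ge\pi-\epsilon$ has at most $g(v(\cH))$ edges. Then $\ex(n,\cF)\le g(n)$ for large $n$.
\end{lemma}
\begin{proof}
Fix a large $n_1$. If $\cH$ is $\cF$-free, $v(\cH)>n_1$ and $|\cH|-g(v(\cH))>0$, then some vertex has $\rho_\cH(v)<\pi-\epsilon$. Deleting it increases $|\cH|-g(v(\cH))$ by at least one. Starting from $n>n_1+\binom{n_1}r$ vertices, we would reach an $r$-graph on $n_1$ vertices with more than $\binom{n_1}r$ edges.
\end{proof}

The following lemma supplies the distant constructions.

\begin{lemma}\label{lem:cuts}
For $r\ge3$ and $\beta>0$ there is $c>0$ such that the following holds for large $n$. Let $A_1,\dots,A_{r-2},B$ be disjoint vertex sets of size at least $\beta n$ in an $n$-vertex $r$-graph. For each transversal of $A_1,\dots,A_{r-2}$, replace the part of its link inside $B$ by any balanced complete bipartite graph on $B$. Among the resulting $r$-graphs there are at least $2^{cn^{r-1}}$ with pairwise edit-distances greater than $cn^r$.
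\end{lemma}
\begin{proof}
Let $a=\prod|A_i|$ and $b=|B|$. Choose one side of each bipartite graph independently and uniformly among the $\lfloor b/2\rfloor$-subsets of $B$. Two sides with symmetric difference of size $j$ give graphs that differ in $j(b-j)$ pairs. If both graphs are within $b^2/25$ pairs of a given graph, then $\min\{j,b-j\}\le b/10$. Since $\sum_{j\le b/10}\binom bj\le2^{0.47b}$, a random choice is that close to a given graph with probability at most $2^{-b/2}$.

For the random $r$-graph to be within $ab^2/50$ edges of a given labeled $r$-graph, this must happen for at least half of the transversals. Hence it is within edit-distance $ab^2/50$ of a given $r$-graph with probability at most $n!\,2^a2^{-ab/4}\le2^{-ab/5}$. So a maximal collection with pairwise edit-distances greater than $ab^2/50$ has at least $2^{ab/5}$ members.
\end{proof}

We describe our constructions by local rules on vertex colors. A vertex set is \emph{rainbow} if its vertices have distinct colors.

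\begin{definition}[Scheme]
Let $k>r\ge3$. Let $\cS$ be a family of nonempty $r$-graphs, each with at most $k$ vertices, none isolated, and each equipped with a vertex coloring by $[k]$. A coloring $\chi\colon V(\cH)\to[t]$ is legal if
\begin{enumerate}[label=(\roman*)]
\item every nonrainbow edge has all its colors in $[k]$, and
\item $\cH$ contains no color-preserving copy of a member of $\cS$.
\end{enumerate}
We call $\cS$ a scheme of order $k$ if every coloring of $K_{k+1}^r$ by $[k]$ violates (ii).
\end{definition}

Given $\cS$ and $t$, call $\cH$ \emph{colorable} if it has a legal coloring. Let $g(n)$ be the largest size of a colorable $n$-vertex $r$-graph. The limit $\pi_\cS=\lim g(n)/\binom nr$ exists by the usual averaging argument. An illegal coloring is already illegal on some set of at most $k$ vertices.

An $r$-set of colors is \emph{free} if it is not the color set of an edge in a member of $\cS$. A rainbow $r$-set of vertices is \emph{free} if its color set is. Adding free sets as edges preserves legality, and every rainbow $r$-set with a color outside $[k]$ is free.

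\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We may assume that $\cF\ne\emptyset$ and that its members have no isolated vertices. Let $f$ be their largest order, and put $a=f^{-f}$ and $\pi=\pi(\cF)$. Let $h(F,\cK)$ be the probability that a random map $V(F)\to V(\cK)$ is a homomorphism. We first record a polynomial form of supersaturation; its ingredients are well known (see \cite[Section~2]{Ke} and \cite[Section~2]{LL2}).

\begin{lemma}\label{lem:super}
For every $r$-graph $\cK$ and integer $m\ge r$,
\[
\rho(\cK)\le\pi+r^2/m+m^f\sum_{F\in\cF}h(F,\cK)^a.
\]
\end{lemma}
\begin{proof}
Pull $\cK$ back along a random map $[m]\to V(\cK)$ to get an $r$-graph $\cK'$ with $\E|\cK'|=\rho(\cK)\binom mr$. If no member of $\cF$ has a homomorphism to $\cK'$, then all blowups of $\cK'$ are $\cF$-free. In that case $\rho(\cK')\le\pi$, so $|\cK'|\le(\pi+r^2/m)\binom mr$.

If $F'$ is a homomorphic image of $F$, then $F$ lies in the $f$-fold blowup of $F'$. Applying Jensen's inequality once for each vertex of $F'$ gives $h(F,\cK)\ge h(F',\cK)^{1/a}$. So each of the at most $m^f$ maps $V(F)\to[m]$ is a homomorphism to $\cK'$ with probability at most $h(F,\cK)^a$. The lemma follows.
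\end{proof}

We show that a random extremal construction is nearly determined by the edges at a few vertices. The conditioning step is a version of correlation rounding (see~\cite{RT}). For the bound on $\nu$ alone one could instead use the container method~\cite{BMS,ST}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\theta=\delta/32$ and $T=\lceil\theta^{-C_1}\rceil$, where $C_1$ is large in terms of $\cF$. We may assume $n\ge Tf/\theta$, as otherwise the trivial bound $2^{n^r}$ on $\nu_\delta$ suffices. Let $\mathcal P$ be a collection of extremal constructions with pairwise edit-distances greater than $\delta n^r$. Let $\cH$ be a uniformly random member of $\mathcal P$, labeled by $[n]$ uniformly at random, and let $X_e$ be the indicator of $e\in\cH$.

For an $r$-set $e$ and a set $S$ disjoint from it, put
\[
p_S(e)=\E\bigl[X_e\mid X_{e'}\colon e'\subset S\cup e,\ e'\ne e\bigr].
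\]
By symmetry, $q_{|S|}=\E\,p_S(e)^2\in[0,1]$ depends only on $|S|$. For $S\subset S'$ we have $\E(p_{S'}(e)-p_S(e))^2=q_{|S'|}-q_{|S|}$. Hence $q_j$ is nondecreasing, and $q_{s+f}-q_s\le1/T$ for some $s\le(T-1)f$. Fix $S=[s]$ and define an $r$-graph on $[n]$ by
\[
\cK=\{e\colon e\cap S=\emptyset,\ p_S(e)\ge\theta\}.
\]
It depends only on the edges meeting $S$, so it takes at most $2^{sn^{r-1}}$ values.

Place a copy of some $F\in\cF$ on a set $U$ disjoint from $S$. Then $\prod_{e\in F}X_e=0$. Replace the factors $X_e$ by $p_S(e)$ one at a time. When $X_e$ is replaced, the other factors are determined by the $r$-subsets of $S\cup U$ other than $e$. So the expectation changes by at most
$\E|p_{(S\cup U)\setminus e}(e)-p_S(e)|\le T^{-1/2}$. Therefore
\[
\E\,h(F,\cK)\le|F|\theta^{-|F|}T^{-1/2}+f^2/n.
\]
Lemma~\ref{lem:super} with $m=\lceil r^2/\theta\rceil$ and Jensen's inequality now give $\E\rho(\cK)\le\pi+2\theta$, provided $C_1$ is large. Moreover $\E|\cH\setminus\cK|\le sn^{r-1}+\theta n^r\le2\theta n^r$ and $|\cH|\ge\pi\binom nr\ge\pi n^r/r!-\theta n^r$. Thus
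\[
\E|\cH\triangle\cK|=\E|\cK|-\E|\cH|+2\E|\cH\setminus\cK|\le8\theta n^r=\delta n^r/4.
\]
So $|\cH\triangle\cK|\le\delta n^r/2$ with probability at least $1/2$. Each value of $\cK$ is within edit-distance $\delta n^r/2$ of at most one member of $\mathcal P$. Hence $|\mathcal P|\le2^{sn^{r-1}+1}$, which proves the bound on $\nu_\delta$.

A maximal such $\mathcal P$ shows that $\nu(n,\cF)\le\nu_\delta(n,\cF)(n^r+1)^{\delta n^r}$. Taking $\delta=n^{-1/(C+1)}$ proves the bound on $\nu$ for any $c<1/(C+1)$.
\end{proof}

\section{A single forbidden hypergraph}\label{sec:single}

In this section we prove the following theorem.

\begin{theorem}\label{thm:single}
Let $\cS$ be a scheme of order $k$, let $t$ be large in terms of $r$ and $k$, and let $m\in\mathbb N$. There are a noncolorable $r$-graph $F$ and $\epsilon>0$ such that the following holds for large $n$. Every $n$-vertex $F$-free $\cH$ with $\rmin(\cH)\ge\pi_\cS-\epsilon$ has a coloring by $[t]$ in which
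\begin{enumerate}[label=(\alph*)]
\item every free set of colors is the color set of $\Omega(n^r)$ edges, and
\item on every $k^2$-partite subgraph with at most $m$ vertices, the coloring becomes legal after some permutation of $[t]$.
\end{enumerate}
\end{theorem}

The $r$-graph $F$ is built from a categorical product of the configurations we want to exclude. Li and Liu~\cite{LL1,LL2} used such products to control the Tur\'an density of a single $3$-graph. For an exact result, $F$ must also detect a configuration that occurs only once. We therefore keep just one point of the product above each vertex of such a configuration.

Throughout this section $\gamma=\binom r2/t$, and constants in $O(\cdot)$ depend only on $r$ and $k$.

\subsection{Preparations}

\begin{lemma}\label{lem:balanced}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $\pi_\cS\ge\pi_t-(k/t)^r\ge1-\gamma+t^{-2}$.
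\item If $\cG$ is legally colored and $\rho(\cG)\ge\pi_\cS-t^{-3}$, then each color class has $(1+O(t^{-1/2}))v(\cG)/t$ vertices.
\item $g(n+1)-g(n)\ge(\pi_\cS-o(1))n^{r-1}/(r-1)!$ as $n\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), delete from $T_r(n,t)$ the edges with all colors in $[k]$, and note that $\pi_t\ge1-\gamma+2t^{-2}-O(t^{-3})$.

For (b), let $x_i$ be the proportion of color $i$. Put $\sigma=x_1+\dots+x_k$ and $\Delta=\sum_i(x_i-1/t)^2$. The vertices with colors in $[k]$ span no $K_{k+1}^r$, so $r$ random such vertices fail to form an edge with probability at least $1/\binom{k+1}r$. By (a), $\sigma^r=O(1/t)$. Maclaurin's inequality between $e_r$ and $e_2$ gives
\[
\rho(\cG)\le r!\,e_r(x)+\sigma^r\le\pi_t(1-\Delta)+\sigma^r.
\]
Hence $\Delta=O(\sigma^r+t^{-3})$, and in particular $\Delta=O(1/t)$. Since $\sigma\le k/t+\sqrt{k\Delta}$, we get $\Delta=O(\Delta^{3/2}+t^{-3})$, and so $\Delta=O(t^{-3})$.

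For (c), take a largest legally colored $n$-vertex $r$-graph. It contains all free sets, so the vertices of color $t$ have a common degree $d$. By (b) there are at least $n/2t$ of them. For small fixed $\theta>0$, deleting $j=\lfloor\theta n\rfloor$ of them shows that $jd\ge g(n)-g(n-j)$. Letting $n\to\infty$ and then $\theta\to0$ gives $d\ge(\pi_\cS-o(1))n^{r-1}/(r-1)!$. Cloning one of them gives $g(n+1)\ge g(n)+d$.
\end{proof}

Define an $r$-graph $D$ with two \emph{roots} $u,v$ as follows. Take an $(r-3)$-set $S$, vertices $w_0,\dots,w_k$, and the edges $S\cup\{u,v,w_i\}$. Then extend each pair $w_iw_j$ to a copy of $K_{k+1}^r$ using new vertices.

\begin{lemma}\label{lem:D}
The roots of $D$ have different colors in every legal coloring.
\end{lemma}
\begin{proof}
If two vertices of a legally colored $K_{k+1}^r$ had the same color, then all its colors would lie in $[k]$, which the definition of a scheme excludes. So $w_0,\dots,w_k$ have distinct colors, and some $w_i$ has a color outside $[k]$. The edge $S\cup\{u,v,w_i\}$ is then rainbow.
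\end{proof}

Call $\cG$ \emph{dense} if $v(\cG)\ge t^2$ and $\rmin(\cG)\ge1-\gamma$. Fix $C$ large in terms of $r$ and $k$. A pair $u,v$ is \emph{heavy} if $\rho_\cG(u,v)\ge C/t$, and \emph{light} otherwise. Pairs with $u=v$ are light.

\begin{lemma}\label{lem:dense}
Let $\cG$ be dense with $n$ vertices.
\begin{enumerate}[label=(\alph*)]
\item Every vertex is in at most $2\gamma n$ light pairs.
\item Every set of at least $(1-\beta)n$ vertices contains $t-2\beta t-O(1)$ pairwise heavy vertices.
\item Given a set $Z$ of at most $n/t$ vertices, every heavy pair is the pair of roots of a copy of $D$ whose other vertices avoid $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ is in $\lambda n$ light pairs, then $\lambda(1-C/t)\le1-\rho_\cG(v)\le\gamma$. This gives (a).

Let $\lambda$ now be the proportion of light ordered pairs, and choose $x_1,\dots,x_r$ independently at random. The event that $x_ix_j$ is light and the $r$ vertices do not form an edge has probability at least $\lambda(1-C/t)$. By (a), any two of these events occur together with probability at most $4\gamma^2$. Hence $\gamma\ge\binom r2\lambda(1-C/t)-O(t^{-2})$, so $\lambda\le1/t+O(t^{-2})$. By Tur\'an's theorem, a set of at least $(1-\beta)n$ vertices contains at least $(1-\beta)^2/\lambda$ pairwise heavy vertices. This gives (b).

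Call a pair \emph{good} if adding $k-1$ random vertices yields a $K_{k+1}^r$ with probability at least $1/2$. By the union bound and Markov's inequality, each vertex is in at most $2\binom{k+1}r\gamma n$ pairs that are not good. Let $uv$ be heavy. By averaging, some $(r-3)$-set $S$ avoiding $Z$ is such that $S\cup\{u,v,w\}$ is an edge for at least $(C-r)n/t$ vertices $w$. As $C$ is large, we can greedily choose pairwise good $w_0,\dots,w_k\notin Z$ among these. Extend their pairs to cliques one at a time. Each step must avoid at most $2n/t$ vertices, which is possible since $2k/t<1/2$.
\end{proof}

By (b) there is a positive integer $b=O(1)$ such that any set of at least $(1-6\gamma)n$ vertices of a dense $r$-graph contains $t-b$ pairwise heavy vertices. Put
\[
\ell=bk^2\qquad\text{and}\qquad p=\lceil0.9t\rceil.
\]
Every dense $r$-graph has pairwise heavy vertices $a_1,\dots,a_p$ such that $a_1,\dots,a_\ell$ span $K_\ell^r$. Indeed, random $a_1,\dots,a_\ell$ are suitable with probability $1-O(1/t)$, and we apply (b) to their common heavy neighborhood.

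The next lemma is a weak form of the description of colorings of powers of complete graphs by Brakensiek and Guruswami~\cite{BG}. We include a proof.

\begin{lemma}\label{lem:dictator}
Let $I$ be a finite nonempty set. Suppose that $\phi\colon[p]^I\to[t]$ gives different colors to any two points that differ in every coordinate. Then there is $i\in I$ such that, for all but at most one $a\in[p]$, the map
\[
h\mapsto\phi(\text{$a$ in coordinate $i$, and $h$ in all other coordinates})
\]
is not injective on $[p]$.
\end{lemma}
\begin{proof}
An ordered partition of $I$ into $j$ possibly empty blocks induces a coloring of $[p]^j$ with the same property, by using one value on each block. In such a coloring, a coordinate \emph{controls} a color if it is constant on the (possibly empty) class of that color. It \emph{dominates} if it controls at least $3t/4$ colors.

For $j=2$, at most one coordinate dominates. Indeed, every class lies in a row or a column. If both coordinates dominated, at least $t/2$ classes would have at most one point. Then $p^2\le t+pt/2$, which is false.

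For $j=3$, some coordinate dominates. Consider a class controlled by no coordinate. Pick a point $x$ in it, and for $i\in[3]$ pick a point $y^i$ in it with $y^i_i\ne x_i$. Every point of the class agrees with $x$ in some coordinate $i$, and with $y^i$ in another. So the class has at most $6p$ points. If each coordinate controlled fewer than $3t/4\le5p/6$ colors, then at least $(p/6)^3$ points would have uncontrolled colors. But $(p/6)^3>6pt$.

Call $A\subset I$ \emph{winning} if the first coordinate dominates for $(A,I\setminus A)$. The set $I$ is winning, and the complement of a winning set is not. Every partition into three blocks has a winning block, because a dominating coordinate still dominates when the other two are identified. Let $A$ be a minimal winning set; it is nonempty. If $|A|\ge2$, splitting $A$ into two nonempty blocks and adding $I\setminus A$ gives a contradiction. So $A=\{i\}$.

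If the displayed map is injective for some $a$, then it uses at least $p-t/4>t/2$ colors controlled by the first coordinate. None of these occurs for another value of $a$, so there is at most one such $a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}

We may assume $m\ge k^2$. Choose $\epsilon>0$ small in terms of $t$ and $m$, and then choose $M$ large.

A \emph{factor} consists of an $r$-graph $G$ and a graph $\Gamma$ on the same vertex set, together with \emph{base vertices} $a_1,\dots,a_p$. We require that the base vertices form a clique in $\Gamma$ and that $a_1,\dots,a_\ell$ span $K_\ell^r$ in $G$. We use finitely many factors, of two types.

\medskip\noindent\textbf{Type I.} For each dense noncolorable $r$-graph $G$ on $[M]$, let $\Gamma$ be its graph of heavy pairs, and choose base vertices as above.

\medskip\noindent\textbf{Type II.} An \emph{obstruction} is a $k^2$-partite $r$-graph $J$ on at most $m$ vertices, with lists $\Lambda(v)\subset[t]$, such that no choice of colors from the lists becomes legal after a permutation of $[t]$. For each obstruction, up to isomorphism, take the vertex set $V(J)\sqcup([t]\times V(J))$ and call the vertices of $J$ \emph{marked}. In $\Gamma$, join $(c,v)$ to $(c',v')$ whenever $c\ne c'$, and join $v$ to $(c,v)$ whenever $c\notin\Lambda(v)$. Fix $v_0\in V(J)$ and put $a_j=(t+1-j,v_0)$. Let $G$ consist of $J$ and the complete $r$-graph on $a_1,\dots,a_\ell$.

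\medskip
Index the factors as $(G_i,\Gamma_i)$, $i\in I$. For $v\in V(G_i)$ and $h\in[p]$, let $\langle v,h\rangle_i$ be the point of $\prod_jV(G_j)$ that has $v$ in coordinate $i$ and the base vertex $a_h$ in every other coordinate. For each obstruction $J$, fix a map $v\mapsto h_v$ from $V(J)$ to $[k^2]$ that is injective on every edge.

Let $\Sigma$ consist of all points of the product with no marked coordinate, together with the point $\langle v,h_v\rangle_i$ for each marked vertex $v$ of each factor $i$. Two points of $\Sigma$ are \emph{adjacent} if their $i$th coordinates are adjacent in $\Gamma_i$ for every $i$. Similarly, $r$ points form an edge if their $i$th coordinates form an edge of $G_i$ for every $i$. We obtain $F$ from this $r$-graph by attaching a copy of $D$ to each adjacent pair, with that pair as its roots and with all other vertices new.

\begin{claim}
The $r$-graph $F$ is not colorable.
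\end{claim}
\begin{proof}
Suppose that $\phi$ is a legal coloring. By Lemma~\ref{lem:D}, adjacent points have different colors. Apply Lemma~\ref{lem:dictator} to the product of the base cliques to obtain a factor $i$, and drop $i$ from the notation.

Call an unmarked vertex $v$ of this factor \emph{folded} if $h\mapsto\phi(\langle v,h\rangle)$ repeats a color, and let $\psi(v)$ be a repeated color. All base vertices but at most one are folded. We observe that
\begin{equation}\label{eq:fold}
\text{if $v$ is folded and $uv\in\Gamma$, then no point $\langle u,h\rangle\in\Sigma$ has color $\psi(v)$.}
\end{equation}
Indeed, some $\langle v,h'\rangle$ with $h'\ne h$ has that color. In particular, $\psi$ is a proper coloring of the folded vertices. If $u$ is joined to a clique of $q$ folded vertices, then the points $\langle u,h\rangle$ use at most $t-q$ colors. As $t-(p/2-1)<p$, every unmarked vertex joined to at least $p/2$ base vertices is folded.

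Suppose that the factor has type I. By Lemma~\ref{lem:dense}(a), at most $4\gamma M$ vertices are not folded. So every vertex $u$ has at least $(1-6\gamma)M$ folded neighbors, and these include a clique of size $t-b$. Thus the points $\langle u,h\rangle$ use at most $b$ colors, and some color $\chi(u)$ occurs for at least $k$ values $h\in[\ell]$. Given a set $U$ of at most $k$ vertices, choose distinct $h(u)\in[\ell]$ with $\phi(\langle u,h(u)\rangle)=\chi(u)$ for $u\in U$. This embeds $G[U]$ in $F$ and preserves colors. Hence $\chi$ is legal on every such $U$, and so on $G$. This is a contradiction.

Suppose that the factor has type II. All vertices $(c,v)$ are folded, and they span a complete $t$-partite graph. So $\psi(c,v)$ depends only on $c$ and defines a permutation $\psi$ of $[t]$. By~\eqref{eq:fold}, the color of $\langle v,h_v\rangle$ lies in $\psi(\Lambda(v))$ for every $v\in V(J)$. These points carry a legally colored copy of $J$, contrary to the definition of an obstruction.
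\end{proof}

Now let $\cH$ be as in Theorem~\ref{thm:single}. By Lemma~\ref{lem:balanced}(a) we have $\rmin(\cH)\ge1-\gamma+1/(2t^2)$, so $\cH$ is dense.

\begin{claim}
We can make $\cH$ colorable by deleting at most $\epsilon n^r$ edges.
\end{claim}
\begin{proof}
Otherwise, by Theorem~\ref{thm:removal}, a random $M$-set induces a noncolorable $r$-graph with probability at least some $\beta>0$ independent of $M$. By Lemma~\ref{lem:sample} and the choice of $M$, it induces a dense $r$-graph with probability at least $1-\beta/2$. So $\cH$ has $\Omega(n^M)$ copies of some $G_i$ of type I. The projection $\Sigma\to V(G_i)$ extends to a homomorphism from $F$ by Lemma~\ref{lem:dense}(c). This contradicts Theorem~\ref{thm:erdos}.
\end{proof}

Let $V_1,\dots,V_t$ be the classes of a legal coloring of the resulting subgraph. By Lemma~\ref{lem:balanced}(b), $|V_c|=(1+O(t^{-1/2}))n/t$. Adding all free sets to this subgraph gives at most $g(n)$ edges. Hence at most $2\epsilon n^r$ free sets are missing from $\cH$.

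Call a pair \emph{crossing} if it meets two classes. Adding $r-2$ random vertices to a crossing pair gives a free set with probability $1-O(1/t)$. If the pair is light, it gives a missing free set with probability at least $1/2$. So there are $O(\epsilon)n^2$ light crossing pairs. For each vertex $v$ define
\[
\Lambda(v)=\{c\in[t]\colon\text{$v$ has fewer than $|V_c|/10$ heavy neighbors in $V_c$}\}.
\]

\begin{claim}\label{cl:noobs}
With these lists, no subgraph of $\cH$ is an obstruction.
\end{claim}
\begin{proof}
Suppose that $J\subset\cH$ is one, and let $i$ be its factor. For each $(c,v)\in[t]\times V(J)$, independently choose a random vertex of $V_c$. When $c\notin\Lambda(v)$, choose it among the heavy neighbors of $v$. Each choice is made from at least $n/(20t)$ vertices. As $\epsilon$ is small, the following all hold with probability at least $1/2$: the chosen vertices are distinct and outside $J$, all crossing pairs among them are heavy, and those chosen for $a_1,\dots,a_\ell$ span $K_\ell^r$. For the last property we use that their colors lie outside $[k]$.

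By Theorem~\ref{thm:erdos} there are sets $U_{c,v}$ of size $|\Sigma|$ such that every choice from them has these properties. In particular the sets are disjoint. Map the points of $\Sigma$ with $i$th coordinate $(c,v)$ injectively into $U_{c,v}$. For $v\in V(J)$ exactly one point has $i$th coordinate $v$; map it to $v$. This injection sends edges to edges and adjacent pairs to heavy pairs. By Lemma~\ref{lem:dense}(c) we can add the copies of $D$ disjointly, so $F\subset\cH$, a contradiction.
\end{proof}

A single vertex with an empty list is an obstruction, so all lists are nonempty. Call $v\in V_c$ \emph{typical} if $\Lambda(v)=\{c\}$. Any other vertex is in at least $n/2t$ light crossing pairs. Hence at most $n/t^2$ vertices are not typical.

\begin{claim}
Every list has exactly one element.
\end{claim}
\begin{proof}
Call a class \emph{spoiled} if some edge contains two of its typical vertices. At most $k$ classes are spoiled. Otherwise, witnessing edges for $k+1$ classes would form an obstruction: they have at most $(k+1)r\le k^2$ vertices, and no permutation sends $k+1$ colors into $[k]$.

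Suppose that $|\Lambda(v)|\ge2$, so that $v$ is in at least $1.7n/t$ light pairs. Choose $x_1,\dots,x_{r-1}$ independently at random and put $e=\{v,x_1,\dots,x_{r-1}\}$. Let $E_i$ be the event that $vx_i$ is light and $e\notin\cH$. Let $E_{ij}$ be the event that $x_i$ and $x_j$ are typical vertices of the same unspoiled class. Each of these events implies $e\notin\cH$. Their probabilities are at least $1.6/t$ and $1/t-O(t^{-3/2})$, respectively, and any two occur together with probability $O(t^{-2})$. Therefore
\[
1-\rho_\cH(v)\ge\frac1t\left(1.6(r-1)+\binom{r-1}2\right)-O(t^{-3/2})>\gamma,
\]
a contradiction.
\end{proof}

Color each vertex by the element of its list. Part (b) of Theorem~\ref{thm:single} is Claim~\ref{cl:noobs}. Part (a) holds because each class has at least $n/2t$ typical vertices, while at most $2\epsilon n^r$ free sets are missing. \qed

\section{Proof of Theorem~\ref{thm:far}}\label{sec:far}

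Let $k=r+1$, and let $\cS$ express the following two rules.
\begin{enumerate}[label=(M\arabic*)]
\item Every nonrainbow edge has colors $1,\dots,r-2,j,j$ with $j\in\{r-1,r\}$.
\item The link of an $(r-2)$-set with colors $1,\dots,r-2$ has no triangle whose colors lie in $\{r-1,r\}$.
\end{enumerate}
This is a scheme. Indeed, in a coloring of $K_{k+1}^r$ by $[k]$ two vertices share a color. If (M1) holds, the other $k-1$ vertices all have colors that may not be repeated in an edge, and there are fewer than $k-1$ such colors.

Blowups of colorable $r$-graphs are colorable. Every colorable $r$-graph is $t$-crossed, since a clique in the link of a transversal has at most two vertices with colors in $\{r-1,r\}$ and at most one of each larger color.

\begin{lemma}\label{lem:crossed}
A $t$-crossed $r$-graph on $n$ vertices has at most $|T_r(n,t)|$ edges. Consequently $g(n)=|T_r(n,t)|$ and $\pi_\cS=\pi_t$.
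\end{lemma}
\begin{proof}
Repartition $B=V_{r-1}\cup\dots\cup V_t$ evenly into $t-r+2$ parts, and compare with the resulting complete $t$-partite $r$-graph. Every edge has at least two vertices in $B$. By Tur\'an's theorem, the number of edges with exactly two does not decrease. The remaining edges are rainbow, and balancing does not decrease any elementary symmetric polynomial of the part sizes.
\end{proof}

It now suffices to find a family $\cF$ of noncolorable $r$-graphs that satisfies (d). Indeed, all colorable $r$-graphs are then $\cF$-free, so Lemmas~\ref{lem:delete} and~\ref{lem:crossed} give (a). Apply Lemma~\ref{lem:cuts} to $T_r(n,t)$ with $A_i=V_i$ and $B=V_{r-1}\cup V_r$. The resulting $r$-graphs are colorable and have $|T_r(n,t)|$ edges, which gives (b). No $r$-graph is within edit-distance $cn^r/2$ of two of the constructions in (b), which gives (c). Adding to $\cF$ all noncolorable $r$-graphs up to a suitable order makes (a) hold for every $n$.

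\subsection{A single hypergraph for large $t$}

Take $F$ from Theorem~\ref{thm:single} with $m=t+2r+1$, and let $\cH$ be colored as in that theorem. We show that $\cH$ is $t$-crossed.

Any three nonrainbow edges satisfy (M1) after a common permutation. So all nonrainbow edges have the same $r-2$ unrepeated colors, and at most two colors are ever repeated. Let $\mathcal E$ contain one edge for each repeated color. Under any naming of the colors that makes $\mathcal E$ legal, all of $\cH$ satisfies Definition~\ref{def:crossed}(i). Fix such a naming.

Suppose that the link of a transversal $S$ of $V_1,\dots,V_{r-2}$ contains a clique $Q$ of size $t-r+3$. Two vertices $u,u'\in Q$ have the same color. Let $J$ consist of $\mathcal E$ and all edges $S\cup e$, where $e$ is a pair in $Q$ that meets $\{u,u'\}$. Then $v(J)\le m$. Every edge of $J$ has at most one vertex outside $V(\mathcal E)\cup S\cup\{u,u'\}$, so $J$ is $(3r+1)$-partite, and $3r+1\le k^2$.

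We may therefore rename the colors so that $J$ is legal. Condition (i) still holds, $S$ has colors $1,\dots,r-2$, and the color of $u,u'$ lies in $\{r-1,r\}$. By (i), $Q$ has at most one vertex of each color greater than $r$. So it has a third vertex with color in $\{r-1,r\}$, and $J$ violates (M2). This contradiction proves (d).

\subsection{A finite family for every $t$}

When $t=r$, legality does not distinguish the colors $r-1$ and $r$, and we regard them as one color.

\begin{lemma}\label{lem:frozen}
There is $\zeta>0$ such that, if $\rmin(\cG)\ge\pi_t-\zeta$, then no two legal colorings of $\cG$ differ at exactly one vertex.
\end{lemma}
\begin{proof}
If $t=r$, the colors of $r-1$ vertices of an edge determine the remaining color. Let $t>r$, and let $x$ be the vector of color proportions in a legal coloring. Obtain $x'$ by averaging $x_{r-1}$ and $x_r$, and $x''$ by deleting them. By Mantel's theorem,
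\[
\rho(\cG)/r!\le e_r(x')-\tfrac14(x_{r-1}-x_r)^2\bigl(e_{r-2}(x'')-x_1\cdots x_{r-2}\bigr).
\]
The right side is at most $\pi_t/r!$, with equality only for uniform $x$. By compactness, all $x_i\ge1/2t$ when $\zeta$ is small.

Suppose that a vertex $v$ can take either of two colors $i<j$ while all other colors stay fixed. Choose an $r$-set $E$ of colors that contains $i$, $j$ and $t$; it is free. No edge consists of $v$ and a set with colors $E\setminus\{i\}$, because it would violate (M1) when $v$ has color $j$. Give $v$ color $i$ and add all these edges. The result is colorable and has $\rho(v)\ge\pi_t-\zeta+(2t)^{-r}$.

Blow it up, giving an extra proportion $\theta$ of the vertices to $v$ and spreading the rest evenly. The limiting density is at least
\[
(1-\theta)^r(\pi_t-\zeta)+r\theta(1-\theta)^{r-1}\bigl(\pi_t-\zeta+(2t)^{-r}\bigr).
\]
This exceeds $\pi_t$ if first $\theta$ and then $\zeta$ are small enough, contrary to Lemma~\ref{lem:crossed}.
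\end{proof}

Put $\epsilon=\zeta/4r$, and take $s$ from Lemma~\ref{lem:sample} with $\beta=\epsilon$. Let $\cF$ consist of all noncolorable $r$-graphs with at most $2s(r+1)t^s$ vertices. Let $\cH$ be $\cF$-free with $n$ vertices, where $n$ is large, and with $\rmin(\cH)\ge\pi_t-\epsilon$. We show that $\cH$ is colorable, which implies (d).

Call an $s$-set \emph{rich} if the subgraph it induces has $\rmin\ge\pi_t-\zeta$. By Lemma~\ref{lem:sample} and averaging, there are an $(s-1)$-set $S$ and a set $U$ of at least $(1-2\epsilon)n$ vertices such that $S\cup\{u\}$ is rich for all $u\in U$. For every vertex $v$ we have $\rmin(\cH[U\cup\{v\}])\ge\pi_t-(2r+1)\epsilon$. By Lemma~\ref{lem:sample} again, $v$ lies in a rich set $S_v\subset U\cup\{v\}$. Put $W_v=S\cup S_v$. By Lemma~\ref{lem:frozen}, two legal colorings of $\cH[W_v]$ that agree on $S$ agree on $S_v\setminus\{v\}$, and hence also at $v$.

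Suppose that $\cH$ is not colorable, and let $\sigma$ be any coloring of $S$. If $\sigma$ extends legally to every $W_v$, then these extensions determine a color for every vertex $v$. The resulting coloring is illegal on some set of at most $r+1$ vertices. So in any case there are at most $r+1$ sets $W_v$ to whose union $\sigma$ has no legal extension. The union of these sets over all $\sigma$ induces a member of $\cF$. This contradiction completes the proof of Theorem~\ref{thm:far}. \qed

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

\subsection{A problem with many ties}

We first design a partite problem for $3$-graphs. One part of it makes it profitable for many vertices to have a twin. A second, smaller part lets many pairs choose one vertex from each group of twins, and all these choices are equally good.

Fix $d\ge3$ and put $K=160^d$. Take disjoint vertex classes
\[
X,\quad Y,\quad Z_0,\dots,Z_d,\quad W_1,\dots,W_d,\quad P,\quad Q.
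\]
We consider $3$-graphs whose edges have the types $XYZ_i$, $YYW_j$, $Z_iZ_iW_1$ and $XPQ$. For $x\in X$, let $L_i(x)$ be the part of the link of $x$ between $Y$ and $Z_i$. A pair inside $Y$ or inside some $Z_i$ is \emph{blocked} if it has a common neighbor in one of the graphs $L_i(x)$. Distinct $x,x'\in X$ are \emph{twins} if $L_i(x)$ and $L_i(x')$ share an edge for at least $d$ indices $i$. A \emph{cluster} is a component of the graph of twins on $X$. Such a $3$-graph is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item no edge contains a blocked pair,
\item every cluster has at most $K$ vertices,
\item no pair in $P\times Q$ forms edges with two vertices of one cluster, and
\item the pairs in $P\times Q$ that lie in an edge form a $K_{d-1,d-1}$-free graph.
\end{enumerate}
Admissibility passes to subgraphs. Minimal inadmissible $3$-graphs have size bounded in terms of $d$, because a failure of (A2) or (A3) is witnessed by a connected set of at most $K+1$ vertices in the graph of twins.

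\begin{proposition}\label{prop:ties}
There is $\kappa=\kappa(d)>0$ such that the following holds for large $N$. If every class has between $(1-\kappa)N$ and $(1+\kappa)N$ vertices, then there are at least $2^{\Omega(N^{3-2/d})}$ labeled admissible $3$-graphs of maximum size.
\end{proposition}
\begin{proof}
Implicit constants in this proof depend on $d$. Let $E_0$ be the total number of triples of types $YYW_j$ and $Z_iZ_iW_1$. Let $R$ be a largest $K_{d-1,d-1}$-free graph between $P$ and $Q$. The usual random construction with deletion and the K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST} give
\begin{equation}\label{eq:R}
\Omega(N^{2-2/d})\le|R|\le O(N^{2-1/(d-1)}).
\end{equation}
Let $\cG$ be a maximum admissible $3$-graph, and let $s$ be the number of its clusters with at least two vertices.

\begin{claim}\label{cl:lower}
$|\cG|\ge E_0+20N^{3-1/d}$.
\end{claim}
\begin{proof}
Let $q=\lceil(2N/K)^{1/d}\rceil\le N^{1/d}/80$. There are $q^d$ vectors in $\mathbb Z_q^{d+1}$ with coordinate sum zero. Assign such a vector $(c_0(x),\dots,c_d(x))$ to each $x\in X$, using each at most $K$ times. Label each of $Y,Z_0,\dots,Z_d$ by $\mathbb Z_q$ as evenly as possible, and write $\lambda$ for the labels.

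For $z\in Z_i$, take the edge $xyz$ when $\lambda(z)-\lambda(y)=c_i(x)$. Take also all triples of types $YYW_j$ and $Z_iZ_iW_1$ whose first two vertices have different labels. Blocked pairs have equal labels. The vectors of two twins agree in $d$ coordinates, so they are equal. Hence this $3$-graph is admissible. For small $\kappa$ its size is at least
\[
E_0+\Bigl((d+1)(1-\kappa)^3-\frac{2d+1}2(1+\kappa)^3\Bigr)\frac{N^3}q-O(N^2)\ge E_0+\frac{N^3}{4q}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:upper}
$|\cG|\le E_0+(16+o(1))N^{3-1/d}+8KN^2s^{1-1/d}$.
\end{claim}
\begin{proof}
Let $b_Y$ and $b_i$ count the blocked pairs in $Y$ and in $Z_i$. Put $W=\bigcup_jW_j$ and $\alpha=|W_1|/|X|$. By (A1) and (A4),
\begin{equation}\label{eq:count}
|\cG|\le E_0+|X||R|+\sum_{x\in X}\left(\sum_{i=0}^d\bigl(|L_i(x)|-\alpha b_i\bigr)-\frac{|W|}{|X|}b_Y\right).
\end{equation}
Fix $L=L_i(x)$. If $yz\in L$, then $y$ is in at least $\deg_Lz-1$ blocked pairs. Averaging over the neighbors of each $y$, and arguing symmetrically for $Z_i$, we get
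\[
2b_Y+|Y|\ge\sum_{yz\in L}\frac{\deg_Lz}{\deg_Ly},\qquad
2b_i+|Z_i|\ge\sum_{yz\in L}\frac{\deg_Ly}{\deg_Lz}.
\]
Add these with weights $1/\alpha$ and $\alpha$. The AM--GM inequality gives
\[
|L_i(x)|-\alpha b_i\le b_Y/\alpha+2N.
\]
Use this for the $d-1$ largest of the $d+1$ numbers $|L_i(x)|$, and let $\mu(x)$ be the $d$th largest. For small $\kappa$ we have $|W|/|X|\ge(d-1)/\alpha$. So the summand of $x$ in~\eqref{eq:count} is at most $2\mu(x)+2dN$.

Let $X'\subset X$ contain no twins. For each $d$-set $I$ of indices, the products $\prod_{i\in I}L_i(x)$ with $x\in X'$ are disjoint subsets of $\prod_{i\in I}(Y\times Z_i)$. Hence
\[
\sum_{x\in X'}\mu(x)^d\le(d+1)(2N^2)^d\le(4N^2)^d.
\]
By H\"older's inequality, $\sum_{x\in X'}\mu(x)\le4N^2|X'|^{1-1/d}$. By (A2), $X$ splits into $K$ sets without twins, one of size at most $2N$ and the others of size at most $s$. Therefore
\[
\sum_{x\in X}2\mu(x)\le16N^{3-1/d}+8KN^2s^{1-1/d}.
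\]
Finally, $|X||R|=o(N^{3-1/d})$ by~\eqref{eq:R}.
\end{proof}

Claims~\ref{cl:lower} and~\ref{cl:upper} give $s=\Omega(N)$. Delete the edges of type $XPQ$ from $\cG$. Then, for every pair in $R$ and every cluster, add one edge consisting of that pair and an arbitrary vertex of that cluster. The clusters do not change, so the result is admissible. By (A3) and (A4) for $\cG$, it has at least $|\cG|$ edges. There are at least $2^{s|R|}$ outcomes, and~\eqref{eq:R} finishes the proof.
\end{proof}

\subsection{The scheme}

Choose an integer $d\ge3$ with $2/d<\eta$. We use three disjoint groups of \emph{working} colors, which together form $[w]$:
\begin{itemize}
\item the colors $1,\dots,r$ of Section~\ref{sec:far};
\item one color for each class in Proposition~\ref{prop:ties};
\item $r-3$ further colors.
\end{itemize}
A \emph{stem} is a set with one vertex of each color in the third group; for $r=3$ the only stem is the empty set. For each $i\in[w]$ we also introduce $i2^w$ \emph{padding sets}. Each consists of the color $i$ and $r-1$ new colors used nowhere else. The rules are as follows.
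\begin{enumerate}[label=(R\arabic*)]
\item Every nonrainbow edge is as in (M1), or is the union of a stem and a triple of type $YYW_j$ or $Z_iZ_iW_1$.
\item Rule (M2) holds.
\item In the link of every stem, the triples of the four types in Proposition~\ref{prop:ties} form an admissible $3$-graph.
\item No edge has a padding set as its color set.
\end{enumerate}
For $k$ large in terms of $r$ and $d$, these rules are expressed by a family $\cS$ of colored $r$-graphs with at most $k$ vertices and colors in $[k]$. It is a scheme by the argument at the start of Section~\ref{sec:far}: the colors that accompany a repeated color in (R1) may never be repeated themselves, and there are fewer than $k-1$ of them. Every $r$-set of colors that is not free is a padding set or a subset of $[w]$.

Let $t$ be large, and take $F$ and $\epsilon$ from Theorem~\ref{thm:single} with $m=k+r\binom tr$.

\begin{claim}
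Every large $F$-free $\cH$ with $\rmin(\cH)\ge\pi_\cS-\epsilon$ is colorable.
\end{claim}
\begin{proof}
Suppose that the coloring from Theorem~\ref{thm:single} is illegal on a subgraph $J_0$ with at most $k$ vertices. By part (a), there is a matching disjoint from $J_0$ with one edge for each free set of colors. Its union with $J_0$ is $k$-partite. By part (b), some permutation $\psi$ makes this union legal.

By (R4), the preimage under $\psi$ of a padding set is not free. So for $i\in[w]$, the color $\psi^{-1}(i)$ lies in at least $i2^w$ sets that are not free. A working color $j$ lies in fewer than $(j+1)2^w$ such sets, and any other color lies in at most one. Hence $i\le\psi^{-1}(i)\le w$ for all $i\in[w]$, so $\psi$ fixes every working color. It follows that $\psi$ permutes the padding sets. Thus $\psi$ preserves violations of (R1)--(R4), and $J_0$ remains illegal, a contradiction.
\end{proof}

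By Lemmas~\ref{lem:delete} and~\ref{lem:balanced}(c), $\ex(n,F)\le g(n)$ for large $n$. Since $F$ is not colorable, equality holds, and every largest colorable $r$-graph is an extremal construction. In particular $\pi(F)=\pi_\cS>0$.

Fix a largest legally colored $r$-graph on $n$ vertices. As $t$ is large, Lemma~\ref{lem:balanced}(b) shows that its classes satisfy the hypothesis of Proposition~\ref{prop:ties} with $N=n/t$. The edges governed by (R3) for different stems form disjoint sets, and no other rule restricts them. So each of the $\Omega(n^{r-3})$ stems may independently be given any maximum admissible $3$-graph. Therefore
\[
\nu(n,F)\ge2^{\Omega(n^{r-2/d})}/n!\ge2^{n^{r-\eta}}.
\]
Likewise, no other rule restricts the edges governed by (R2). Apply Lemma~\ref{lem:cuts} with $A_i$ the class of color $i$ and $B$ the union of the classes of colors $r-1$ and $r$. The resulting $r$-graphs are legally colored, and by Mantel's theorem they are still largest. Hence $\nu_c(n,F)\ge2^{cn^{r-1}}$ for some $c>0$. \qed

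\section{Concluding remarks}

\noindent$\bullet$ With our constructions, the last sentence of Theorem~\ref{thm:far} does not extend to $r=t=3$. Suppose that a $3$-graph $F$ has $\pi(F)=2/9$. Then $F$ embeds in the $3$-graph of density $4/9$ formed by all triples with exactly one vertex in a fixed third of the vertices. It also embeds in the $3$-graph of cyclic triangles of a regular tournament, which has density $1/4$ and bipartite links. So $F$ itself has a coloring that satisfies (M1) and (M2). We have not determined the values of $t$ for which a single $r$-graph suffices.

\medskip
\noindent$\bullet$ The proof of Theorem~\ref{thm:many} identifies $\ex(n,F)$ with $g(n)$ but gives no closed formula, since $g(n)$ involves a Zarankiewicz number. It would be interesting to know how large $\nu(n,\cF)$ can be when $\ex(n,\cF)=\pi(\cF)\binom nr+O(n^{r-1})$. In particular, can it grow faster than $2^{O(n^{r-1}\log n)}$?

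\begin{thebibliography}{99}
\bibitem{BCL} J.~Balogh, F.~C. Clemen, and H.~Luo. Non-degenerate hypergraphs with exponentially many extremal constructions. \emph{J. Combin. Theory Ser. B}, 175:1--28, 2025.
\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28:669--709, 2015.
\bibitem{BG} J.~Brakensiek and V.~Guruswami. New hardness results for graph and hypergraph colorings. ECCC Report TR16-029, 2016.
\bibitem{Er} P.~Erd\H os. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.
\bibitem{HLLMZ} J.~Hou, H.~Li, X.~Liu, D.~Mubayi, and Y.~Zhang. Hypergraphs with infinitely many extremal constructions. \emph{Discrete Anal.}, Paper No.~18, 2023.
\bibitem{Ke} P.~Keevash. Hypergraph Tur\'an problems. In \emph{Surveys in Combinatorics 2011}, pages 83--139. Cambridge Univ. Press, 2011.
\bibitem{Ko} A.~V. Kostochka. A class of constructions for Tur\'an's $(3,4)$-problem. \emph{Combinatorica}, 2:187--192, 1982.
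\bibitem{KST} T.~K\H ov\'ari, V.~T. S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.}, 3:50--57, 1954.
\bibitem{LL1} H.~Li and X.~Liu. A single $3$-graph with infinite stability number. arXiv:2605.21877, 2026.
\bibitem{LL2} H.~Li and X.~Liu. Turing universality, computability, and incompleteness in hypergraph Tur\'an theory. arXiv:2609.04295, 2026.
\bibitem{LM} X.~Liu and D.~Mubayi. A hypergraph Tur\'an problem with no stability. \emph{Combinatorica}, 2022. arXiv:1911.07969.
\bibitem{LMR} X.~Liu, D.~Mubayi, and C.~Reiher. Hypergraphs with many extremal configurations. arXiv:2102.02103.
\bibitem{LP} X.~Liu and O.~Pikhurko. Finite hypergraph families with rich extremal Tur\'an constructions via mixing patterns. arXiv:2212.08636.
\bibitem{Mu} D.~Mubayi. Structure and stability of triangle-free set systems. \emph{Trans. Amer. Math. Soc.}, 359:275--291, 2007.
\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc. SODA 2012}, pages 373--387.
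\bibitem{RS} V.~R\"odl and M.~Schacht. Generalizations of the removal lemma. \emph{Combinatorica}, 29:467--501, 2009.
\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.}, 201:925--992, 2015.
\bibitem{Si} M.~Simonovits. A method for solving extremal problems in graph theory, stability problems. In \emph{Theory of Graphs (Tihany, 1966)}, pages 279--319. Academic Press, 1968.
\end{thebibliography}

\end{document}
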